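\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\dbar}{\overline\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the sharp uniqueness theorem\\ for nonlinear Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\frenchspacing

\begin{abstract}\noindent
Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi proved that $\dbar f=\cH(z,\partial f)$ has exactly one normalized homeomorphic solution when the ellipticity at infinity is below $3-2\sqrt2$, and that this number cannot be increased. We give a simpler proof. Uniqueness is reduced to Liouville's theorem by one change of variable, and sharpness is shown by an equation given in closed form. A variant of that equation shows that uniqueness can also fail in the borderline case.
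\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: Primary 35J60; Secondary 30C62.}}

\section{Introduction}

The linear Beltrami equation $\dbar f=\mu\,\partial f$, $\|\mu\|_\infty<1$, has exactly one homeomorphic solution $f\in W^{1,2}_{\loc}(\C)$ with $f(0)=0$ and $f(1)=1$. A homeomorphic $W^{1,2}_{\loc}$-solution fixing these two points will be called a {\it normalized solution}. Our reference for the planar theory is \cite{AIM}.

\medskip

The {\it nonlinear} Beltrami equation
\begin{equation}\label{eq}
\dbar f(z)=\cH\bigl(z,\partial f(z)\bigr),\qquad\text{for almost every $z\in\C$},
\end{equation}
goes back to Bojarski and Iwaniec \cite{BI,Iw}. The standing assumptions on $\cH:\C\times\C\to\C$ are as follows.
\begin{enumerate}
\item[(H1)] $\cH(\cdot,w)$ is measurable for each $w\in\C$.
\item[(H2)] For almost every $z$, the map $\cH(z,\cdot)$ is $k(z)$-Lipschitz, where $0\le k(z)\le k<1$.
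\item[(H3)] $\cH(z,0)\equiv0$.
\end{enumerate}
Under (H1)--(H3), equation \eqref{eq} has at least one normalized solution \cite[Theorem 8.2.1]{AIM}. The question of uniqueness was answered by Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi \cite{ACFJS}; see \cite{ACFJ} for the theory built on their answer. The purpose of this note is to give a simpler proof of their main theorem. Throughout,
$$
\kappa:=3-2\sqrt2=\frac{\sqrt2-1}{\sqrt2+1}.
$$

\begin{thm}[{\cite[Theorem 1.1]{ACFJS}}]\label{main}
Let $\cH$ satisfy (H1)--(H3). If
\begin{equation}\label{infty}
\limsup_{|z|\to\infty}k(z)<\kappa,
\end{equation}
then \eqref{eq} has exactly one normalized solution.

\medskip

On the other hand, for every $k\in(\kappa,1)$ there is an $\cH$ satisfying (H1)--(H3) with this $k$ for which \eqref{eq} has two, and indeed a continuum of, normalized solutions.
\end{thm}

As in \cite{ACFJS}, existence is the known result quoted above, and what has to be proved is uniqueness and sharpness.

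For uniqueness we keep the starting point of \cite{ACFJS}, the Sto\"ilow factorization $f-g=P\circ h$ of the difference of two solutions. In \cite{ACFJS} each of $f$, $g$, $h$ is then factorized again, so that global distortion theorems apply. A first estimate shows that $P$ is a polynomial, and a second compares upper and lower bounds for $f-g$. We instead take $h$ as the independent variable. The entire function $P$ is then a difference of two homeomorphisms whose distortion near infinity is bounded by a constant less than $2$, and Liouville's theorem finishes the proof. The auxiliary factorizations and the lower bound are not needed. The only estimate used is a classical one, and we prove it directly.

For sharpness, \cite{ACFJS} prescribes $\cH(z,\cdot)$ at three points, extends it by Kirszbraun's theorem, and runs a recursion over a dense set to make the extension measurable in $z$. We replace this construction by the formula \eqref{H}. Our solutions are combinations of two homogeneous maps, which already occur as the leading terms of the examples in \cite{ACFJS}. They all solve one inhomogeneous {\it linear} equation, and a single fold of its right-hand side produces (H3).

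\medskip

It was conjectured in \cite[Section 1]{ACFJS} that uniqueness persists when equality holds in \eqref{infty}. The explicit formula makes this easy to test, and the answer is negative.

\begin{thm}\label{border}
For every $k\in(\kappa,1)$ there is an $\cH$ satisfying (H1)--(H3), with $k(z)\le k$ and $\lim_{|z|\to\infty}k(z)=\kappa$, for which \eqref{eq} has a continuum of normalized solutions.
\end{thm}

Sections \ref{s:uniq} and \ref{s:ex} contain the whole proof of Theorem \ref{main}. Theorem \ref{border} is proved in Section \ref{s:border}. Its examples have $k(z)>\kappa$, and we do not treat the case where $k(z)\le\kappa$ near infinity and equality holds in \eqref{infty}.

\section{Uniqueness, Theorem \ref{main}}\label{s:uniq}

We use the basic properties of quasiconformal maps of $\C$ \cite[Chapter 3]{AIM}. They are onto, preserve null sets, obey the change of variables formula, and form a group. Their pointwise distortion
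$$
\frac{|Df|^2}{J_f}=\frac{|\partial f|+|\dbar f|}{|\partial f|-|\dbar f|}
$$
is the same for $f$ and $f^{-1}$ at corresponding points, and is submultiplicative under composition.

We also use the Sto\"ilow factorization \cite[Theorems 5.3.4 and 5.5.1]{AIM}: {\it if $u\in W^{1,2}_{\loc}(\C)$ is continuous and $|\dbar u|\le k(z)|\partial u|$ almost everywhere, where $k(z)\le k<1$, then $u=P\circ h$, where $P$ is entire and $h$ is a quasiconformal map fixing $0$ and $1$ with $|\dbar h|\le k(z)|\partial h|$ almost everywhere.}

\begin{lem}\label{growth}
If a quasiconformal map $F:\C\to\C$ has distortion at most $L$ almost everywhere outside a bounded set, then $F(w)=\cO(|w|^L)$ as $w\to\infty$.
\end{lem}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $f$ and $g$ be normalized solutions. By (H2) and (H3), each of the maps $u=f,\ g,\ f-g$ satisfies $|\dbar u|\le k(z)|\partial u|$. Factorize $f-g=P\circ h$ as above. Since $\frac{1+\kappa}{1-\kappa}=\sqrt2$, condition \eqref{infty} gives a $K<\sqrt2$ which bounds the distortion of $f$, $g$ and $h$ outside a disk. Hence both terms on the right of
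$$
P=f\circ h^{-1}-g\circ h^{-1}
$$
have distortion at most $K^2<2$ outside a bounded set. By Lemma \ref{growth}, $P(w)=o(|w|^2)$, so $P$ is affine by Liouville's theorem. As $P(0)=P(1)=0$, we get $P\equiv0$, that is, $f=g$.
\end{proof}

The lemma is the classical $1/L$-H\"older continuity \cite[Section 3.10]{AIM}, read for $F^{-1}$ at infinity. For completeness we prove it by Gr\"otzsch's length--area method, cf. \cite{Ah}.

\begin{proof}[Proof of Lemma \ref{growth}]
Put $\varphi=F^{-1}$. Choose $R$ so that $F(\overline\D)\subset\D(0,R)$ and $|D\varphi|^2\le LJ_\varphi$ almost everywhere outside $\D(0,R)$. Fix $w$ with $|F(w)|>R$. Let $\rho(\xi)=1/|\xi|$ on the annulus $A=\{1<|\xi|<e^{2\pi}|w|\}$, and $\rho=0$ elsewhere.

For $R<r<|F(w)|$, the Jordan curve $\varphi(\partial\D(0,r))$ encloses $\overline\D$ but not $w$, so it meets the segment $[0,w]$. Either it stays in $A$ and winds around $0$, or it crosses the ring $|w|<|\xi|<e^{2\pi}|w|$. In both cases its $\rho$-length is at least $2\pi$. For almost every such $r$, the map $\varphi$ is absolutely continuous on $\partial\D(0,r)$, and the Cauchy--Schwarz inequality gives
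$$
(2\pi)^2\le\Bigl(\int_{|\zeta|=r}\rho(\varphi)\,|D\varphi|\,|d\zeta|\Bigr)^2
\le2\pi rL\int_{|\zeta|=r}\rho(\varphi)^2J_\varphi\,|d\zeta|.
$$
Divide by $2\pi r$, integrate in $r$, and change variables:
$$
2\pi\log\frac{|F(w)|}{R}\le L\int_\C\rho^2=2\pi L\log\bigl(e^{2\pi}|w|\bigr).
$$
Thus $|F(w)|\le R\,(e^{2\pi}|w|)^L$ whenever $|F(w)|>R$.
\end{proof}

\section{Counterexamples}\label{s:ex}

\begin{proof}[Proof of sharpness in Theorem \ref{main}]
Fix $k\in(\kappa,1)$. We use polar coordinates
$$
2z-1=re^{i\theta},\qquad\text{and put}\quad a=a(z)=\tfrac12(\sqrt2+1)\,r^{\sqrt2-1}.
$$
For real $x,y$ define
\begin{equation}\label{H}
\cH(z,x+iy)=e^{2i\theta}\Bigl(\min\{kx,\ \kappa(2a-x)\}-i\kappa y\Bigr),
\end{equation}
with $\theta=0$ at $z=\frac12$. Condition (H1) is clear, and (H3) holds because $a\ge0$. The real part of the bracket is a $k$-Lipschitz function of $x$ alone, and its imaginary part is a $k$-Lipschitz function of $y$ alone. This gives (H2).

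We claim that the $C^1$ maps
$$
f_t(z)=\tfrac12\Bigl(1-t+r^{\sqrt2}\bigl(e^{i\theta}+te^{2i\theta}\bigr)\Bigr),\qquad 0\le\sqrt2\,t\le\frac{k-\kappa}{k+\kappa},
$$
are normalized solutions. They fix $0$ and $1$, where $r=1$ and $e^{i\theta}=\mp1$, and they are distinct since $f_t(\frac12)=\frac12(1-t)$. For a function $u=\frac12p(r)e^{in\theta}$ of $z$ one has
\begin{equation}\label{polar}
\partial u=\tfrac12\bigl(p'+np/r\bigr)e^{i(n-1)\theta},\qquad
\dbar u=\tfrac12\bigl(p'-np/r\bigr)e^{i(n+1)\theta}.
\end{equation}
Therefore
$$
\partial f_t=a\bigl(1+\sqrt2\,te^{i\theta}\bigr),\qquad
\dbar f_t=\kappa e^{2i\theta}a\bigl(1-\sqrt2\,te^{i\theta}\bigr).
$$
The bound on $t$ says that $\kappa(1+\sqrt2\,t)\le k(1-\sqrt2\,t)$. Hence
\begin{equation}\label{key}
\dbar f_t=\kappa e^{2i\theta}(2a-\partial f_t)\qquad\text{and}\qquad|\dbar f_t|\le k\Re\partial f_t,
\end{equation}
with $\Re\partial f_t>0$ for $z\ne\frac12$. These two relations give both the equation and injectivity.

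First, write $\partial f_t(z)=x+iy$. By \eqref{key},
$$
\kappa(2a-x)=\Re\bigl(e^{-2i\theta}\,\dbar f_t\bigr)\le kx.
$$
So the minimum in \eqref{H} equals its second entry, and $\cH(z,\partial f_t)=\kappa e^{2i\theta}(2a-\partial f_t)=\dbar f_t$.

Second, for $v\ne0$, integration along the segment from $z$ to $z+v$ gives
$$
\Re\frac{f_t(z+v)-f_t(z)}{v}
=\int_0^1\Re\Bigl(\partial f_t+\frac{\bar v}{v}\,\dbar f_t\Bigr)(z+sv)\,ds
\ge(1-k)\int_0^1\Re\partial f_t(z+sv)\,ds>0.
$$
Thus $f_t$ is injective. Being continuous and proper, it is a homeomorphism of $\C$. This proves the claim and completes the proof of Theorem \ref{main}.
\end{proof}

The last step is the familiar Noshiro--Warschawski argument. For the general theory of the inequality in \eqref{key}, see \cite{IKO,Ko}.

\section{Borderline case, Theorem \ref{border}}\label{s:border}

\begin{proof}[Proof of Theorem \ref{border}]
We keep $r$, $\theta$ and $a$, and let the first term of $f_t$ grow faster by a logarithm. Choose $\varepsilon\in(0,\frac12)$ with $\kappa(1+4\varepsilon)\le k(1-2\varepsilon)$. Put $\ell=1+\varepsilon\log^+r$ and
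$$
g_t(z)=\tfrac12\Bigl(1-t+r^{\sqrt2}\bigl(\ell e^{i\theta}+te^{2i\theta}\bigr)\Bigr),\qquad0\le t\le\varepsilon.
$$
These maps are locally Lipschitz, proper and distinct, and they fix $0$ and $1$. Let $\sigma=r\ell'(r)$, so that $\sigma=0$ for $r<1$ and $\sigma=\varepsilon$ for $r>1$. Off the circle $r=1$, formula \eqref{polar} gives
\begin{align*}
\partial g_t&=a\bigl(\ell+(\sqrt2-1)\sigma+\sqrt2\,te^{i\theta}\bigr),\\
\dbar g_t&=\kappa e^{2i\theta}a\bigl(\ell+(\sqrt2+1)\sigma-\sqrt2\,te^{i\theta}\bigr).
\end{align*}
In particular $\Re\partial g_t\ge a(\ell-2\varepsilon)$ and $|\dbar g_t|\le\kappa a(\ell+4\varepsilon)$. Hence $g_t$ satisfies \eqref{key} with $a$ and $k$ replaced by
$$
b(z)=a\bigl(\ell+\sqrt2\,\sigma\bigr)\ge0\qquad\text{and}\qquad k(z)=\kappa\,\frac{\ell+4\varepsilon}{\ell-2\varepsilon}\in(\kappa,k],
$$
neither of which depends on $t$.

Define $\cH$ by \eqref{H} with the same two replacements, taking $\sigma=0$ on $r=1$. As in Section \ref{s:ex}, $\cH$ satisfies (H1)--(H3) with Lipschitz constant $k(z)$, and every $g_t$ solves \eqref{eq}. The proof of injectivity also applies, since a segment meets the circle $r=1$ at most twice. So every $g_t$ is a normalized solution. Finally, $\ell\to\infty$ and therefore $k(z)\to\kappa$ as $|z|\to\infty$.
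\end{proof}

\end{document}
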